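\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\title{Single-valued solutions of the model equation\\ of soliton theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{\mathbb C}
\def\T{\mathcal T}
\def\N{\mathcal N}
\def\pd{\partial}
\def\ti{\widetilde}
\def\g{\gamma}
\def\de{\delta}
\def\eps{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\ph{\varphi}
\def\<{\langle}
\def\>{\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{statement}[theorem]{Statement}
\theoremstyle{remark}
  \newtheorem{example}{Example}

\begin{document}\maketitle

\begin{abstract}
We determine when a solution of the Adler--Shabat model equation is a
meromorphic function of all times of the hierarchy. The initial generating
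function may be any meromorphic function of $\la\in\C$, of arbitrary growth,
with a moving pole or at least two moving zeroes. The solution is meromorphic
if and only if this function is a product of two solutions of
$\psi_{xx}=U\psi$, where $U$ is a polynomial in $\la$ of degree at most two.
Thus the regularity conditions, and the KdV and NLS spectral problems
themselves, are consequences of single-valuedness. The proof extends
integration in quadratures from polynomials to any finite group of zeroes, and
uses an estimate of Nevanlinna type in infinitely many variables.
\end{abstract}

%-------------------------------------------------------------------------------
\section{Introduction}

Our subject is the model equation of Adler and Shabat \cite{AS},
\begin{equation}\label{me}
 D_\mu G(\la)=\frac{\<G(\la),G(\mu)\>}{\la-\mu},\qquad \<f,g\>=fg_x-gf_x.
\end{equation}
The flows $D_\mu$ commute, and the expansion
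$D_\mu=\sum_{k\ge0}\mu^k\pd_{t_k}$ defines times of the universal hierarchy
\cite{MAS}. Two central results of \cite{AS} concern the polynomials
$G=(\la-\g_1)\cdots(\la-\g_n)$. First, these solutions are given locally by
quadratures with $n$ arbitrary functions $\ka_i$: at fixed $x$,
\begin{equation}\label{quad}
 dt_k=\sum_{i=1}^n\frac{\g_i^k\,d\g_i}{\ka_i(\g_i)},\qquad k=0,\dots,n-1.
\end{equation}
Second, the potential $U$ defined by
\begin{equation}\label{ukg}
 4UG^2+G_x^2-2GG_{xx}=K(\la)
\end{equation}
has no poles at $\la=\g_i$ exactly when the \emph{regularity conditions}
$\ka_i^2=K$ hold. Relation (\ref{ukg}) says that $G$ is a product of two
solutions of $\psi_{xx}=U\psi$. Potentials of degree one and two in $\la$ lead
to the KdV, NLS and Burgers hierarchies.

In this scheme the regularity conditions and the form of $U$ are imposed from
outside. We prove that both are forced by single-valuedness in the times, and
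that $G$ need not be a polynomial for this.

Fix $r>0$, which may be arbitrarily small. The space of times is the complex
Banach space
\[
 \T_r=\Bigl\{t=(t_0,t_1,\dots):\ \|t\|_r=\sum|t_k|r^{-k}<\infty\Bigr\}.
\]
For $|\mu|<r$, the operator $D_\mu$ is the derivative along the vector
$\de_\mu=(1,\mu,\mu^2,\dots)$. The variable $x$ ranges over a small disc
$I\subset\C$. A solution with initial data $G_0(x,\la)$ is called
\emph{single-valued} if it is meromorphic on $I\times\T_r\times\C$,
holomorphic at the points with $t=0$, $|\la|\le r$, and equal to $G_0$ at
$t=0$. A component of the zero or polar set is called \emph{fixed} if it has
the form $\la={\rm const}$, \emph{vertical} if its equation does not involve
$\la$, and \emph{moving} otherwise.

\begin{theorem}\label{th:main}
Let $G_0(x,\la)$ be meromorphic on $I\times\C$ and holomorphic for
$|\la|\le r$. Assume that for every $x\in I$ it has a moving pole, or at least
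two moving zeroes counted with multiplicities. Then equation (\ref{me}) has a
single-valued solution with the data $G_0$, for $x$ in some subdisc of $I$, if
and only if $G_0$ satisfies (\ref{ukg}) with a meromorphic function $K(\la)$
and a potential of the form
\begin{equation}\label{u2}
 U=u_0(x)\la^2+u_1(x)\la+u_2(x).
\end{equation}
\end{theorem}

The number of zeroes may be infinite, their multiplicities are not prescribed,
and no growth condition in $\la$ or $t$ is assumed. The theorem also applies
to rational $G_0$, whose study was proposed in \cite{AS}: those with a moving
pole never give single-valued solutions. It does not cover functions $G$
defined only on a part of the $\la$-plane.

Formula (\ref{quad}) goes back to Ferapontov \cite{F}. Products of powers of
$\la-\g_i$ were treated by the hodograph method in \cite{P,MAS}. Bolsinov,
Konyaev and Matveev \cite{BKM1} extended the quadratures to non-diagonalisable
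systems with finitely many components. Multi-phase solutions for potentials of
higher degree were constructed in \cite{MP,BKM2}, and the branching in
finite-dimensional hyperelliptic systems of this kind was studied in
\cite{AbF}. These works are either local or start from a given spectral curve.
Meromorphy of solutions of soliton equations is well understood \cite{SW,D},
and our proof of sufficiency, in Section \ref{s:fact}, follows the
factorization method used there. The new part of Theorem \ref{th:main} is the
necessity.

Section \ref{s:zeroes} rules out moving poles. In Section \ref{s:quad} we
extend (\ref{quad}) to an arbitrary finite group of zeroes of a non-polynomial
solution. This lets us bring two zeroes together while the others stay at
rest, which yields the regularity conditions (Section \ref{s:reg}). The degree
of $U$ is bounded in Section \ref{s:deg}. That step borrows from Yosida's
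proof of Malmquist's theorem \cite{Y} the idea of using the lemma on the
logarithmic derivative. The version we need is proved in the Appendix.

The assumption on the number of zeroes cannot be dropped.

\begin{example}
The function $G=\la-\g(x+t_0)$ is a single-valued solution for any function
$\g$ meromorphic on $\C$ and holomorphic on $I$. If $\g$ is nonconstant, then
(\ref{ukg}) and (\ref{u2}) hold only when $\g_x^2=K(\g)$ with a polynomial $K$
of degree at most four.
\end{example}

%-------------------------------------------------------------------------------
\section{Moving zeroes and poles}\label{s:zeroes}

In Sections \ref{s:zeroes}--\ref{s:deg}, $G$ is a single-valued solution with
data as in Theorem \ref{th:main}. Recall that rings of holomorphic germs on a
Banach space are factorial \cite{R}. Hence zero and polar divisors are defined
as usual, and a meromorphic function with no polar components is holomorphic.

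Near a \emph{generic} point of a moving component, $G$ is the product of
$(\la-\g(x,t))^m$ and a nonvanishing holomorphic function, with $m\ne0$ and
$d\g\ne0$. The leading terms of (\ref{me}) at $\la=\g$ give
\begin{equation}\label{dg}
 D_\mu\g=\frac{G(\mu)}{\mu-\g}\,\g_x .
\end{equation}
Therefore $\g_x\ne0$, and $\g$ is nonconstant in $t$.

\begin{lemma}\label{l:cont}
A moving zero or pole $\g$ can be continued from a generic point along a path
in $I\times\T_r$ so as to achieve either of the following:

{\rm(i)} the path ends in a given nonempty open subset of $I\times\T_r$;

{\rm(ii)} the final value of $\g$ lies in a given nonempty open subset of $\C$.

\noindent If $\g$ is a simple zero, the path can be chosen so that $\g$
remains a generic simple zero along it.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the intersection of $I\times\T_r$ with a complex line through
the initial point. The graph of $\g|_\Lambda$ lies on an irreducible closed
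analytic curve $C\subset\Lambda\times\C$ contained in the zero or polar set of
$G$. The complement of $C$ is pseudoconvex. By the Hartogs theorem
\cite[\S2.6]{H}, minus the logarithm of the distance to the boundary of a
pseudoconvex domain, measured in a fixed complex direction, is
plurisubharmonic. Thus, if $C\ne\Lambda\times\{a\}$, the function
\[
 z\mapsto-\log\inf\{|\la-a|:\ (z,\la)\in C\}
\]
is subharmonic on $\Lambda$ outside a discrete set. It is finite on the
projection of $C$ and equals $-\infty$ elsewhere. So this projection is dense
in $\Lambda$, which gives (i).

For (ii), take a line on which $x$ is constant and $\g$ is not. Then
$\Lambda\cong\C$, and we may exchange the two factors. Finally, for a simple
zero, the points of $C$ where $G$ is not holomorphic or $G_xG_\la=0$ form a
discrete set, which the path can avoid.
\end{proof}

\begin{statement}\label{st:poles}
A single-valued solution has no moving poles.
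\end{statement}
\begin{proof}
Since $G_0$ has a moving zero or pole, $G_x/G$ depends on $\la$. Write
(\ref{me}) for two values $\la_1,\la_2$ with
$\<G(\la_1),G(\la_2)\>\not\equiv0$ and solve for $G(\mu)$. This expresses
$G(\mu)$, $|\mu|<r$, as a combination of the functions
$(\la_i-\mu)D_\mu G(\la_i)$ with coefficients independent of $\mu$. Hence all
poles of $G$ over the disc $|\la|<r$ are vertical. By Lemma \ref{l:cont}(ii),
a moving pole would enter this disc.
\end{proof}

The fixed poles lie outside the disc $|\la|\le r$. Choose an entire function
$c(\la)$ which cancels them and has no zeroes in this disc. Then $cG$
satisfies (\ref{me}) after the linear change of times
$\de_\mu\mapsto\de_\mu/c(\mu)$, which is an automorphism of $\T_r$. Relation
(\ref{ukg}) is preserved, with the same $U$ and with $c^2K$ in place of $K$.

From now on we may therefore assume that \emph{all poles of $G$ are vertical}.
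Then $G_0$ has at least two moving zeroes, counted with multiplicities, and so
does $G$ for $t$ near $0$.

%-------------------------------------------------------------------------------
\section{Solutions in quadratures}\label{s:quad}

We shall need the vectors $\de_\g$ for zeroes $\g$ outside the disc
$|\la|<r$, so we first enlarge the space of times locally. Let $R>r$. For
$v\in\T_R$ and $f=\sum f_k\mu^k$ holomorphic for $|\mu|\le R$, put
$v[f]=\sum v_kf_k$; thus $\de_s[f]=f(s)$. Square brackets always act in the
variable $\mu$. Equation (\ref{me}) becomes
\begin{equation}\label{mev}
 \pd_vG(\la)=v\Bigl[\frac{\<G(\la),G(\mu)\>}{\la-\mu}\Bigr].
\end{equation}
The right hand side is bilinear in $G,G_x$, with norm at most $2\|v\|_R$ on
the space of bounded holomorphic functions in $|\la|<R+1$. Let $G$ be
holomorphic at $(x_0,t^0)$. Then the Taylor series of $G(x,t^0+\tau v)$ is
majorized by a solution of $g_\tau=2\|v\|_Rgg_x$. Hence $G$ extends
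holomorphically to a neighbourhood of $(x_0,t^0)$ in $I\times\T_R$, for
$|\la|<R+1$. As $\T_r$ is dense in $\T_R$, the extension satisfies (\ref{mev})
for all $v\in\T_R$, and generic zeroes keep their multiplicities. The rest of
this section applies to any such local solution.

As in \cite{MAS}, the equation is encoded by a closed 1-form,
\[
 \Omega=\frac1{G(\la)}\Bigl(dx+dt\Bigl[\frac{G(\mu)-G(\la)}{\mu-\la}\Bigr]\Bigr).
\]
Indeed, with $A_\mu=G(\mu)/(\mu-\la)$, equation (\ref{me}) gives
$D_\mu(1/G)=(A_\mu/G)_x$ and $D_\mu A_\nu-D_\nu A_\mu=\<A_\mu,A_\nu\>$. These
relations imply $d\Omega=0$.

Select finitely many distinct moving zeroes $\g_i$, $|\g_i|<R$, generic at
$(x_0,t^0)$. Let $m_i$ be their multiplicities, and put
\[
 n=\sum m_i,\qquad P=\prod(\la-\g_i)^{m_i},\qquad \ti G=G/P,\qquad
 \de_s^{(j)}=\pd_s^j\de_s .
\]

\begin{theorem}\label{th:quad}
There are holomorphic functions $\om_i(s)$ and $c_{ij}(x,t)$, $0<j<m_i$, such
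that the principal part of $\Omega$ at $\la=\g_i$ is
\begin{equation}\label{pp}
 \frac{\om_i(\g_i)\,d\g_i}{\la-\g_i}
 +d\sum_{0<j<m_i}c_{ij}\,\pd_{\g_i}^{\,j-1}\frac1{\la-\g_i}.
\end{equation}
Let $y=(\g_i,c_{ij})\in\C^n$, $y_0=y(x_0,t^0)$, and
\begin{equation}\label{sig}
 \si(y)=\sum_i\Bigl(\int^{\g_i}\om_i(s)\,\de_s\,ds
   +\sum_{0<j<m_i}c_{ij}\,\de^{(j-1)}_{\g_i}\Bigr).
\end{equation}
At $x=x_0$, the set $\N=\{t:\ y=y_0\}$ is a submanifold near $t^0$, with
tangent spaces
\begin{equation}\label{tn}
 \{v:\ v[\mu^k\ti G(\mu)]=0,\ k=0,\dots,n-1\},
\end{equation}
and for $t\in\N$ and $y$ near $y_0$,
\begin{equation}\label{shift}
 G\bigl(t+\si(y)-\si(y_0),\la\bigr)=\ti G(t,\la)\,P(y,\la).
\end{equation}
\end{theorem}
\begin{proof}
Consider one zero and omit the index $i$. The principal part has the form
$\sum_{j<m}\alpha_j\pd_\g^j(\la-\g)^{-1}$, with 1-forms $\alpha_j$ and
$\alpha_{m-1}\ne0$. It is closed, being a Cauchy integral of $\Omega$. The
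highest pole in its differential gives $d\g\wedge\alpha_{m-1}=0$, so
$\alpha_{m-1}=c_{m-1}d\g$ with $c_{m-1}\ne0$. If $m>1$, subtract
$d\bigl(c_{m-1}\pd_\g^{m-2}(\la-\g)^{-1}\bigr)$ and repeat. We end with a
closed form $c_0\,d\g/(\la-\g)$, whence $c_0=\om(\g)$. This proves (\ref{pp}).

With the notation $c_0=\om(\g)$ we have
\begin{equation}\label{dsig}
 \frac{\pd\si}{\pd\g}=\sum_{j=0}^{m-1}c_j\de_\g^{(j)},\qquad
 \frac{\pd\si}{\pd c_j}=\de_\g^{(j-1)}\quad(0<j<m).
\end{equation}
So, near $y_0$, $d\si$ is an isomorphism of $\C^n$ onto the space $V$ spanned
by all $\de_{\g_i}^{(j)}$, $j<m_i$. By (\ref{pp}), for any $v\in\T_R$ the sum
of the principal parts of $\Omega(v)$ at the selected zeroes equals
$d\si(dy(v))[1/(\la-\mu)]$.

Let $v\in V$. It annihilates the multiples of $G(\mu)$, so
$\Omega(v)=v[1/(\la-\mu)]$, and therefore $d\si(dy(v))=v$. Thus $dy|_V$ is the
inverse of $d\si$. It follows that $\N$ is a submanifold of codimension $n$.
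It also follows that a short path from $y_0$ to $y$ has a lift tangent to $V$
which joins $t\in\N$ to $t+\si(y)-\si(y_0)$.

For $v\in V$, equation (\ref{mev}) gives
$\pd_v\log G(\la)=v[G_x(\mu)/(\la-\mu)]$. Hence $\pd_v\log\ti G$ is a rational
function of $\la$ which vanishes at infinity and can have poles only at the
$\g_i$. But $\ti G\ne0$ there, so $\pd_v\ti G=0$. This proves (\ref{shift}).

Finally, the identity
\[
 \frac{G(\mu)-G(\la)}{\mu-\la}
 =\ti G(\mu)\frac{P(\mu)-P(\la)}{\mu-\la}
 +P(\la)\frac{\ti G(\mu)-\ti G(\la)}{\mu-\la}
\]
shows that $\Omega(v)$ has no poles at the $\g_i$ if $v$ belongs to
(\ref{tn}). Then $dy(v)=0$. Since (\ref{tn}) has codimension $n$, it is the
tangent space.
\end{proof}

For a simple zero, the $dx$-component of (\ref{pp}) gives
\begin{equation}\label{kap}
 G_x\big|_{\la=\g}=-\ka(\g),\qquad \ka=1/\om .
\end{equation}
If $G$ is a polynomial with simple zeroes and all of them are selected, then
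(\ref{sig}), (\ref{shift}) reduce to (\ref{quad}). Notice also that
(\ref{kap}) continues $\ka$, as a nonvanishing holomorphic function, along the
trajectory of $\g$ over any path from Lemma \ref{l:cont}.

%-------------------------------------------------------------------------------
\section{The regularity conditions}\label{s:reg}

We now use single-valuedness. Let the map $\si$ be continued analytically
along a path from $y_0$ to a point $y_*$, where the $\g_i$ may coincide. The
radius $R$ is taken so large that $|\g_i|<R$ along the path.

\begin{lemma}\label{l:fold}
Let $\ti G(t^0,\la)$ and $P(y_*,\la)$ have no common zeroes. Assume that the
kernel of $d\si$ at $y_*$ is spanned by a vector $e\ne0$, and that near $y_*$
the map $d\si$ is injective outside a smooth hypersurface transversal to $e$.
Then $\pd_eP=0$.
\end{lemma}
\begin{proof}
Let $Y$ be a connected neighbourhood of the path in the domain of the
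continuation of $\si$. On $\N\times Y$ consider the holomorphic maps
\[
 \Psi(t,y)=t+\si(y)-\si(y_0),\qquad \Phi(t,y)=\ti G(t,\la)P(y,\la).
\]
The differential $d\Psi$ is Fredholm of index zero. Its kernel corresponds to
the vectors $\dot y$ for which $d\si(\dot y)$ lies in the space (\ref{tn}).
The functional $d\si(\dot y)$ always annihilates the multiples of $P$. If
$\ti G$ and $P$ have no common zeroes, then every function holomorphic for
$|\mu|\le R$ is congruent modulo $P$ to a combination of the $\mu^k\ti G$,
$k<n$. In this case, therefore, $\ker d\Psi=\{0\}\times\ker d\si$.

In particular, $(t^0,y_0)$ is not critical for $\Psi$, and the noncritical
points form a connected set. Each of them has a neighbourhood which $\Psi$
maps biholomorphically onto a ball of $\T_R$. The intersection of this ball
with $\T_r$ is convex and dense in the ball. By the identity theorem, the
equality $\Phi\circ\Psi^{-1}=G$ on these intersections propagates from
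(\ref{shift}) to all noncritical points. By density, $\Phi$ takes equal values
at any two noncritical points with the same image under $\Psi$.

Near $(t^0,y_*)$ there are coordinates $(z,\zeta)$, $\zeta\in\C$, centred at
this point, in which $\Psi=(z,h(z,\zeta))$ and $\pd_\zeta=(0,e)$ at the
origin. By transversality, $h_\zeta(0,\zeta)$ has an isolated zero at
$\zeta=0$. Hence there are arbitrarily small noncritical $\zeta_1\ne\zeta_2$
with $h(0,\zeta_1)=h(0,\zeta_2)$. For them $\Phi(0,\zeta_1)=\Phi(0,\zeta_2)$.
Passing to the limit in the difference quotient, we get
$\pd_\zeta\Phi=\ti G\,\pd_eP=0$.
\end{proof}

\begin{statement}\label{st:coll}
{\rm(a)} A moving zero has multiplicity at most two, and $\om\equiv0$ for a
double zero.

{\rm(b)} Simple and double moving zeroes do not occur in the same solution.

{\rm(c)} Let $\g_1\ne\g_2$ be generic simple moving zeroes at the same point
$(x,t)$. If $\ka_1$ and $\ka_2$ are continued along any paths to a common
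point, as nonvanishing holomorphic functions, then $\ka_1^2=\ka_2^2$ near this
point.
\end{statement}
\begin{proof}
(a) Select one zero of multiplicity $m\ge2$. The map $\si$ is defined for all
values of $c_1,\dots,c_{m-1}$. By (\ref{dsig}), $d\si$ fails to be injective
exactly on the hyperplane $c_{m-1}=0$, where its kernel is spanned by
\[
 e=\pd_\g-\sum_{j=1}^{m-1}c_{j-1}\pd_{c_j}.
\]
This vector is transversal to the hyperplane when $c_{m-2}\ne0$, and
$\pd_eP\ne0$. By Lemma \ref{l:fold}, $c_{m-2}$ must vanish identically on the
hyperplane. For $m\ge3$ this is impossible, since $c_{m-2}$ is a coordinate.
For $m=2$ it means that $\om\equiv0$.

(b) Otherwise Lemma \ref{l:cont}(i) gives a point where a double zero $\beta$
and a simple zero $\g$ are both present and generic. Select them. By (a),
$\si=c\,\de_\beta+\int^\g\om\,\de_s\,ds$, so $\beta$ can be moved to $\g$.
For $c\ne0$ the map $d\si$ degenerates only at $\beta=\g$, with kernel spanned
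by $e=\pd_\g-\om(\g)\pd_c$. This vector is transversal and $\pd_eP\ne0$, which
contradicts the lemma.

(c) Select $\g_1,\g_2$. Near the end of the paths, $d\si$ degenerates only at
$\g_1=\g_2=s$, with kernel spanned by
$e=\ka_1(s)\pd_{\g_1}-\ka_2(s)\pd_{\g_2}$. This vector is transversal if
$\ka_1(s)+\ka_2(s)\ne0$, and $\pd_eP=(\ka_2(s)-\ka_1(s))(\la-s)$. Thus
$\ka_1^2(s)=\ka_2^2(s)$ whenever $\ti G(t^0,s)\ne0$, and hence identically.
\end{proof}

\begin{theorem}\label{th:reg}
There are a disc $\Delta\subset\{|\la|<r\}$ and a holomorphic function $K$ on
it such that the potential $U$ defined by (\ref{ukg}) has only vertical poles
on $I\times\T_r\times\Delta$.
\end{theorem}
\begin{proof}
We always choose $\Delta$ free of fixed zeroes, so it suffices to examine $U$
at generic moving zeroes.

Suppose that all moving zeroes are double, and put $K=0$. By (\ref{pp}) with
$\om=0$, locally $1/G=\ph_x$, where $\ph$ has a simple pole at $\la=\g$. Then
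$-2U$ is the Schwarz derivative of $\ph$ with respect to $x$, and so also that
of $1/\ph$. It is holomorphic, because $1/\ph$ is holomorphic and
$(1/\ph)_x\ne0$.

In the remaining case all moving zeroes are simple. Take two of them,
$\g_1\ne\g_2$, generic at a point $(x_0,t^0)$. Applying Lemma \ref{l:cont}(ii)
twice, continue $\ka_1$ and $\ka_2$ to a common disc
$\Delta\subset\{|\la|<r\}$. By Statement \ref{st:coll}(c), their squares
coincide there. Call this function $K$.

Now let $\g\in\Delta$ be a generic moving zero at any point of $I\times\T_r$,
and let $\ka$ be its function (\ref{kap}). By Lemma \ref{l:cont}(i), continue
$\g$ to a point near $(x_0,t^0)$. There it differs from at least one of
$\g_1,\g_2$. Apply Statement \ref{st:coll}(c) to this pair, returning $\ka$ to
$\Delta$ along the reverse path. We obtain $\ka^2=K$.

Thus $N=K+2GG_{xx}-G_x^2$ vanishes on the moving zeroes over $\Delta$, and so
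does $N_x=2GG_{xxx}$. Since $G_x\ne0$ at generic zeroes, $U=N/(4G^2)$ is
holomorphic there.
\end{proof}

%-------------------------------------------------------------------------------
\section{The degree of the potential}\label{s:deg}

In this section $\la\in\Delta$, a prime denotes $\pd_\la$, and $w=\log G$.

\begin{theorem}\label{th:deg}
The potential from Theorem \ref{th:reg} satisfies $U'''=0$.
\end{theorem}
\begin{proof}
\emph{Step 1: two identities.} Equation (\ref{me}) can be written as
\begin{equation}\label{mew}
 (\la-\mu)D_\mu w(\la)=G(\mu)\bigl(w_x(\mu)-w_x(\la)\bigr).
\end{equation}
For the coefficients of $w=\sum w_j(\la-\mu)^j$ this gives
$D_\mu w_j=-G(\mu)w_{j+1,x}$, where $G(\mu)=e^{w_0}$. Consequently,
\[
 D_\mu^2w_1=G(\mu)^2\bigl(w_{3,xx}+w_{0,x}w_{3,x}+w_{1,x}w_{2,x}\bigr).
\]
Comparing with $U=\frac14Ke^{-2w}+\frac12w_{xx}+\frac14w_x^2$, we find
\begin{equation}\label{B}
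 B:=G^2U'''=\tfrac14(\pd_\la-2w')^3K+3\,(D_\mu^2w')\big|_{\mu=\la}.
\end{equation}
Next, differentiate (\ref{mew}) twice in $\la$:
\begin{equation}\label{E}
 E(\la,\mu):=(\la-\mu)D_\mu w''+2D_\mu w'=-G(\mu)\,w_x''(\la).
\end{equation}
Here $w_x''\not\equiv0$, since it has poles at the moving zeroes.

\emph{Step 2: holomorphic functions.} The function $w'$ has no vertical poles.
By (\ref{B}) and (\ref{E}), neither do $B$ and $E$. Consider
\[
 G(\mu)^2U'''(\la)=B(\la)\,G(\mu)^2/G(\la)^2,\qquad \la,\mu\in\Delta .
\]
The left hand side can have only vertical poles, and the right hand side has
no vertical poles. So this function is holomorphic, and in particular so is
$B$. On the moving zeroes, $B$ vanishes to order at least two and $E$ has
poles of order at most three. Hence $B^2E$ is holomorphic as well.

Suppose that $B\not\equiv0$. Choose a point $(x_0,t^0,\la_0)$ at which $G$,
$B$ and $E(\la_0,\la_0)$ are holomorphic and nonzero, and set $x=x_0$. The
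functions
\[
 f=G(\la)^2U'''(\la_0),\qquad f_0=B(\la)^2E(\la,\la_0),\qquad
 f_1=B(\la)^2E(\la,\la)
\]
are holomorphic on $\T_r\times\Delta$ and nonzero at $(t^0,\la_0)$. By
(\ref{E}),
\begin{equation}\label{ff}
 f\,f_0^2=B(\la_0)\,f_1^2 .
\end{equation}
Moreover $w'=\frac12(\log f)'$. So (\ref{ff}) expresses $f$ through its own
logarithmic derivatives, and this will bound its growth.

\emph{Step 3: growth estimate.} Choose $\eta,a>0$ so that the disc
$|\la-\la_0|\le2\eta$ lies in $\Delta$ and $|\la_0|+2\eta<a<r$. For
$\rho\ge1$ introduce the variables $\zeta_{-1},\zeta_0,\zeta_1,\dots$ by
\[
 \la=\la_0+\eta\zeta_{-1},\qquad t_k=t^0_k+\rho a^k\zeta_k .
\]
For $1\le s\le2$ the polydisc $\Pi_s=\{|\zeta_j|\le s\text{ for all }j\}$ is
compact in $\T_r\times\Delta$. Equip it with the product of normalized area
measures and put
\[
 M_s(g)=\int_{\Pi_s}\log^+|g|.
\]
A holomorphic $g$ is a uniform limit on $\Pi_2$ of holomorphic functions of
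finitely many $\zeta_j$. By subharmonicity, therefore, $M_s(g)$ does not
increase when some of the radii are decreased, and
\begin{equation}\label{jen}
 M_s(1/g)\le M_s(g)-\log|g(0)|,
\end{equation}
where $g(0)$ is the value at the centre. Below, $C$ denotes constants
independent of $\rho,s,\eps$, where $1\le s<s+\eps\le2$.

By (\ref{B}) and (\ref{E}), the functions $B,f_0,f_1$ are polynomials, with
bounded coefficients, in finitely many expressions $X$. Each $X$ is a
derivative of $\log f$ of order $1$, $2$ or $3$ in the directions $\pd_\la$
and $D_\mu$, taken at $\mu=\la$ or $\mu=\la_0$. In the expansion
$D_\mu=\rho^{-1}\sum(\mu/a)^k\pd_{\zeta_k}$ the coefficients are bounded by
$q^k$ with a fixed $q<1$. Lemma \ref{l:log} of the Appendix and the inequality
$|\sum z_k|^{1/3}\le\sum|z_k|^{1/3}$ give
\[
 \int_{\Pi_s}|X|^{1/3}\le C\eps^{-1}\bigl(1+M_{s+\eps}(f)\bigr).
\]
By concavity of the logarithm, $M_s(X)\le3\log(1+\int_{\Pi_s}|X|^{1/3})$. Now
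use (\ref{ff}), (\ref{jen}) and $M_s(B(\la_0))\le M_s(B)$:
\begin{align*}
 M_s(f)&\le M_s(B)+2M_s(f_1)+2M_s(f_0)+C\\
 &\le C\log\frac{2+M_{s+\eps}(f)}{\eps}
 \le\frac12M_{s+\eps}(f)+C\log\frac2\eps .
\end{align*}
Iterate this from $s=1$ with $\eps=\frac12,\frac14,\dots$. Since $M_2(f)$ is
finite for each $\rho$, we obtain $M_1(f)\le C$.

\emph{Step 4: conclusion.} Fix $k$ and set $t_j=t_j^0$ for $j\ne k$. The mean
of $\log^+|f|$ over the bidisc $|\zeta_{-1}|,|\zeta_k|\le1$ is at most
$M_1(f)$. Hence $|f|\le C$ for $|\la-\la_0|\le\eta/2$ and
$|t_k-t_k^0|\le\rho a^k/2$. Letting $\rho\to\infty$ and applying the Liouville
theorem, we get $\pd_{t_k}f(t^0,\la)=0$ for all $k$. Then
$E(\la_0,\la_0)=D_{\la_0}(\log f)'$ vanishes at the centre, contrary to its
choice.
\end{proof}

So $U$ is a polynomial in $\la$ of degree at most two. The left hand side of
(\ref{ukg}) now continues $K$ to the whole plane. Setting $t=0$, we obtain the
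necessity in Theorem \ref{th:main}.

%-------------------------------------------------------------------------------
\section{The factorization problem}\label{s:fact}

It remains to prove sufficiency. Let $G_0$ satisfy (\ref{ukg}) and (\ref{u2}).
Shrink $I$ so that $u_1$, $u_2$ and $p=\sqrt{u_0}$ are holomorphic, and put
\begin{gather*}
 L_0=\begin{pmatrix}p\la&1\\(u_1-p_x)\la+u_2&-p\la\end{pmatrix},\qquad
 Q=\begin{pmatrix}1&0\\-p\la&1\end{pmatrix},\\
 S_0=Q\begin{pmatrix}-\frac12G_{0,x}&G_0\\[2pt]
      UG_0-\frac12G_{0,xx}&\frac12G_{0,x}\end{pmatrix}Q^{-1}.
\end{gather*}
Differentiation of (\ref{ukg}) gives $G_{0,xxx}=4UG_{0,x}+2U_xG_0$, which is
equivalent to $S_{0,x}=[L_0,S_0]$. On the circle $|\la|=r$ consider the problem
\begin{equation}\label{rh}
 g_-\exp(\xi S_0)=g_+,\qquad \xi=\sum t_k\la^{-k-1},
\end{equation}
where $g_+$ is holomorphic inside the circle and $g_-=1+g_1/\la+\dots$ is
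holomorphic outside.

This is a Toeplitz equation for $g_-$ in the Wiener algebra. A Toeplitz
operator with an invertible matrix symbol from this algebra is Fredholm
\cite{CG}. Our operator depends holomorphically on $(x,t)$ and is the identity
at $t=0$. By the analytic Fredholm theorem its inverse, and hence $g_\pm$, are
meromorphic on $I\times\T_r$ and holomorphic at $t=0$. Also $\det g_\pm=1$, by
the Liouville theorem.

By (\ref{rh}), the two signs in each of the formulae
\[
 S=g_\pm S_0g_\pm^{-1},\qquad L=g_{\pm,x}g_\pm^{-1}+g_\pm L_0g_\pm^{-1}
\]
agree on the circle. So $S$ is meromorphic on $I\times\T_r\times\C$, $L$ is
entire in $\la$, and $S_x=[L,S]$. Expansion at infinity shows that
$L=L_0+[g_1,\pd_\la L_0]$. Thus $L$ is traceless, $L_{11}-p\la$ does not
depend on $\la$, and
\[
 \ell:=L_{12}=1-2p\,(g_1)_{12}.
\]
Since $D_\mu\xi=1/(\la-\mu)$, differentiation of (\ref{rh}) gives
$(D_\mu g_-)g_-^{-1}=-S(\mu)/(\la-\mu)$. Put $b=S_{12}$. Then
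\[
 D_\mu b(\la)=2\,\frac{S_{11}(\la)b(\mu)-S_{11}(\mu)b(\la)}{\la-\mu},\qquad
 D_\mu\ell=2p\,b(\mu),\qquad b_x=2(L_{11}b-\ell S_{11}).
\]
These three relations imply
\[
 \frac{\<b(\la),b(\mu)\>}{\la-\mu}
 =\ell D_\mu b(\la)-2p\,b(\la)b(\mu)=\ell^2D_\mu\frac{b(\la)}{\ell}.
\]
Therefore $G=b/\ell$ is a single-valued solution of (\ref{me}), equal to $G_0$
at $t=0$. Theorem \ref{th:main} is proved.

\begin{example}
Let $G_0$ be a monic polynomial of degree $n\ge2$ with simple moving zeroes.
Then $G$ depends only on $t_0,\dots,t_{n-2}$ and $t_{n-1}+x$, so
single-valuedness means that its coefficients are meromorphic on $\C^n$. By
Theorem \ref{th:main}, this happens exactly when all functions $\ka_i^2$ in
(\ref{quad}) equal one polynomial $K$ of degree at most $2n+2$.
\end{example}

\begin{example}
Let $U(x,\la)$ be entire in $\la$, and periodic and holomorphic in $x$ in a
strip. Let $G_0$ be the upper right entry of the monodromy matrix $T$ of
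$\psi_{xx}=U\psi$ with base point $x$. It is entire in $\la$ and satisfies
(\ref{ukg}) with $K=({\rm tr}\,T)^2-4$. Its zeroes are the Dirichlet
eigenvalues, in general infinitely many. Assume that at least two of them
move. Since $K=G_{0,x}^2$ on a moving zero, $G_0$ determines $K$ and $U$
uniquely. Hence the solution is single-valued if and only if $U$ has the form
(\ref{u2}). In particular, it is never single-valued for the potentials
$U=\la^N+u_1\la^{N-1}+\dots+u_N$, $N\ge3$, of the coupled KdV hierarchies
\cite{AnF}, whether the number of gaps is finite or infinite.
\end{example}

\appendix
%-------------------------------------------------------------------------------
\section{Appendix. The logarithmic derivative}

We keep the notation $\Pi_s$, $M_s$ of Section \ref{s:deg}. The following is a
variant of Nevanlinna's lemma in which the constant does not depend on the
number of variables.

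\begin{lemma}\label{l:log}
Let $f$ be holomorphic near $\Pi_2$ and $f(0)\ne0$. Let $\pd^\alpha$ be a
partial derivative in the variables $\zeta_j$ of order $k\in\{1,2,3\}$. Then,
for $1\le s<s+\eps\le2$ and an absolute constant $C$,
\[
 \int_{\Pi_s}|\pd^\alpha\log f|^{1/3}
 \le\frac C\eps\Bigl(1+M_{s+\eps}(f)+\log^+\frac1{|f(0)|}\Bigr).
\]
\end{lemma}
\begin{proof}
First let $g\not\equiv0$ be holomorphic in the disc $|z|<2$, and let $J$ be
the area integral of $\bigl|\log|g|\bigr|$ over this disc. Integrating
$\log|g|$ against the Laplacian of a cut-off function, we see that $g$ has at
most $CJ$ zeroes $z_i$ in $|z|<3/2$. In that disc the function
$\log|g|-\sum\log|z-z_i|$ is harmonic, with $L^1$-norm at most $CJ$. Hence
$|(\log g)^{(k)}|\le CJ+C\sum|z-z_i|^{-k}$ for $|z|<1$, and
\begin{equation}\label{one}
 \int_{|z|<1}|(\log g)^{(k)}|^{1/3}\le C(1+J).
\end{equation}

By polarization it suffices to estimate $\pd_v^k\log f$, where $v$ is a sum of
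$k$ coordinate vectors with signs. Let $\Pi(\tau)$ be obtained from $\Pi_s$ by
increasing the radii of these coordinates, at most three in number, by $\tau$.
Put $h=\eps/9$. Apply (\ref{one}) to $g(z)=f(\zeta+hzv)$ and integrate over
$\zeta\in\Pi(3h)$. The translate $\Pi(3h)+hzv$ contains $\Pi_s$ for $|z|<1$
and lies in $\Pi(\eps)$ for $|z|<2$. The normalizations of the measures differ
by bounded factors, so
\[
 h^{k/3}\int_{\Pi_s}|\pd_v^k\log f|^{1/3}
 \le C\Bigl(1+\int_{\Pi(\eps)}\bigl|\log|f|\bigr|\Bigr).
\]
By subharmonicity, the last integral is at most $2M_{s+\eps}(f)-\log|f(0)|$.
Since $h^{k/3}\ge h$, the lemma follows.
\end{proof}

%-------------------------------------------------------------------------------
\begin{thebibliography}{99}

\bibitem{AS} V.E. Adler, A.B. Shabat. The model equation of soliton theory.
\emph{Theoret. Math. Phys.} {\bf 153} (2007) 1373--1387.

\bibitem{MAS} L. Mart\'{\i}nez Alonso, A.B. Shabat. Hydrodynamic reductions
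and solutions of a universal hierarchy. \emph{Theoret. Math. Phys.} {\bf 140}
(2004) 1073--1085; arXiv:nlin/0312043.

\bibitem{F} E.V. Ferapontov. Integration of weakly nonlinear hydrodynamic
systems in Riemann invariants. \emph{Phys. Lett. A} {\bf 158} (1991) 112--118.

\bibitem{P} M.V. Pavlov. Integrable hydrodynamic chains. \emph{J. Math. Phys.}
{\bf 44} (2003) 4134--4156.

\bibitem{BKM1} A.V. Bolsinov, A.Yu. Konyaev, V.S. Matveev. Nijenhuis geometry
IV: conservation laws, symmetries and integration of certain
non-diagonalisable systems of hydrodynamic type in quadratures.
arXiv:2304.10626.

\bibitem{MP} M. Marvan, M.V. Pavlov. Integrable dispersive chains and their
multi-phase solutions. \emph{Lett. Math. Phys.} {\bf 109} (2019) 1219--1245.

\bibitem{BKM2} A.V. Bolsinov, A.Yu. Konyaev, V.S. Matveev. Finite-dimensional
reductions and finite-gap type solutions of multicomponent integrable PDEs.
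arXiv:2410.00895.

\bibitem{AbF} S. Abenda, Yu. Fedorov. On the weak Kowalevski--Painlev\'e
property for hyperelliptically separable systems. \emph{Acta Appl. Math.}
{\bf 60} (2000) 137--178.

\bibitem{SW} G. Segal, G. Wilson. Loop groups and equations of KdV type.
\emph{Publ. Math. IH\'ES} {\bf 61} (1985) 5--65.

\bibitem{D} A.V. Domrin. Meromorphic extension of solutions of soliton
equations. \emph{Izv. Math.} {\bf 74} (2010) 461--480.

\bibitem{Y} K. Yosida. A generalisation of a Malmquist's theorem.
\emph{Japan. J. Math.} {\bf 9} (1932) 253--256.

\bibitem{R} J.-P. Ramis. \emph{Sous-ensembles analytiques d'une vari\'et\'e
banachique complexe.} Springer, 1970.

\bibitem{H} L. H\"ormander. \emph{An introduction to complex analysis in
several variables.} 3rd ed., North-Holland, 1990.

\bibitem{CG} K. Clancey, I. Gohberg. \emph{Factorization of matrix functions
and singular integral operators.} Birkh\"auser, 1981.

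\bibitem{AnF} M. Antonowicz, A.P. Fordy. Coupled KdV equations with
multi-Hamiltonian structures. \emph{Physica D} {\bf 28} (1987) 345--357.

\end{thebibliography}
\end{document}
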